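\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Determinants and the splitting of $A(\Sigma X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the reduced Waldhausen $K$-theory of the suspension of a connected space $X$ is naturally a wedge of suspended cyclic homotopy orbits of the smash powers of $X$. The proof rests on row reduction and the identity $\det(1-uv)=\det(1-vu)$. It uses no pseudo-isotopy theory, no topological cyclic homology, and no prior knowledge of the derivative of $K$-theory.
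\end{abstract}

\tableofcontents

\section{Introduction and statement of the theorem}

Waldhausen showed in \cite{W1} that stable homotopy is a natural factor of $A(X)$, the algebraic $K$-theory of a space $X$. The other factor governs smooth pseudo-isotopy \cite{WJR}. For a suspension, the entire reduced theory $\overline A$, the fibre of the map to $A(*)$, can be expressed in terms of stable homotopy. Let $X^{[q]}$ denote the $q$-fold smash power of $X$, on which $\bZ/q$ acts by cyclic permutation.

\begin{thmA}
For connected pointed spaces $X$ there is an equivalence of spectra
\[
\rho=\bigvee_{q\ge1}\rho_q:\ \bigvee_{q\ge1}\Si\Sigma\big(E\bZ/q_+\wedge_{\bZ/q}X^{[q]}\big)\overset{\simeq}{\longrightarrow}\overline A(\Sigma X),
\]
natural in $X$. In particular, $\Oi\rho$ is a natural weak equivalence of infinite loop spaces.
\end{thmA}

This theorem was announced by Carlsson, Cohen, Goodwillie and Hsiang \cite{CCGH} and, independently, by Ogle. The first arguments contained errors; see \cite{O} for the history. Ogle's proof in \cite{O} builds a generalization of Waldhausen's trace through a chain of cyclic bar constructions, and follows explicit homotopies along this chain. This shows that $\rho$ is split injective on first differentials. The proof then invokes Goodwillie's calculation of the differential of pseudo-isotopy \cite{G1}, the parametrized $h$-cobordism theorem \cite{WJR}, and the convergence theorems of \cite{G2}. Another approach goes through the comparison of $K$-theory with topological cyclic homology \cite{BCCGHM}, \cite{DGM}. Lindenstrauss and McCarthy \cite{LM} prove an analogue for tensor algebras over a discrete ring, using the Dundas--McCarthy theorem \cite{DM} and their computation of the Taylor tower of the $K$-theory of endomorphisms.

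The proof below needs none of these results. From $K$-theory it takes only the foundational facts (K1)--(K3) of section 2.1. An automorphism of a family of perfect modules has a determinant in $K$-theory, and this determinant depends only on a homotopy class. The matrix identities we need can therefore be checked in an additive category, with no coherent homotopies to follow. We use two of them.
\begin{itemize}
\item The cyclic matrix which defines $\rho_q$ has determinant $\det(1-x_1\cdots x_q)$. This reduces the differential of $\rho$ to a map defined by $1\times1$ matrices.
\item In a stable range, a matrix can be replaced by a product $uv$ of a column and a row, passing through a \emph{shifted} free module of rank one. Sylvester's identity $\det(1-uv)=\det(1-vu)$ then shows that $1\times1$ matrices account for all of relative $K$-theory in that range.
\end{itemize}
The second point replaces the calculation of the differential of $A$, and is the main simplification.

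Several ideas are borrowed. The plan of comparing first differentials at every $X$ is Goodwillie's. The cyclic matrices are, up to sign, those of \cite{CCGH} and \cite{O}, and their reduction by elementary operations is in \cite{O}. The approximation of a classifying space by a suspension, the factorization into a column and a row, and the use of a trace for injectivity go back to Waldhausen \cite{W1}. He used the factorization to construct his trace; we use it to prove surjectivity. Cyclic invariance is also the principle behind the proof of the Dundas--McCarthy theorem by Harpaz, Nikolaus and Saunier \cite{HNS}, who build on ideas of Kaledin. Our Lemma \ref{vanish} is an elementary form of Goodwillie's convergence criterion \cite{G2}, proved by a suspension argument in the manner of Dold and Puppe \cite{DP}.

Section 2 recalls the $K$-theory we need, proves the convergence criterion, and defines determinants and the maps $\rho_q$. Section 3 computes relative $K$-theory in a stable range and deduces Theorem A.

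\section{Background}

We work in the $\infty$-categories of spaces and spectra. Colimits and quotients are homotopy colimits and homotopy cofibres, and ``natural'' refers to transformations of functors between $\infty$-categories. Put $Q=\Oi\Si$. A pointed space or spectrum is \emph{$n$-connective} if $\pi_i=0$ for $i<n$. A map is \emph{$n$-connected} if its fibres are $n$-connective. Colimits and $\Si$ preserve $n$-connected maps.

We use the Freudenthal theorem in the following forms, for $n\ge1$. If $W$ is an $n$-connective space, then $W\to QW$ and $\Sigma\Omega W\to W$ are $(2n-1)$-connected. If $E$ is an $n$-connective spectrum, then $\Si\Oi E\to E$ is $2n$-connected.

Finally, the fibre of $\Si_+W\to\bS$ provides a natural section $\Si W\to\Si_+W$ of the projection. Smashing these sections together gives a natural section
\begin{equation}\label{section}
s:\Si(W_1\wedge\dots\wedge W_q)\longrightarrow\Si_+(W_1\times\dots\times W_q)
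\end{equation}
of the collapse map, compatible with permutations of the factors.

\subsection{Waldhausen $K$-theory and tensor algebras}

Let $R$ be a connective ring spectrum with $\pi_0R=\bZ$. Let $\Perf(R)$ be the category of perfect right $R$-modules and $K(R)$ its connective $K$-theory spectrum. The space of free modules of rank $r$ is $BGL_r(R)$. The following facts are standard.
\begin{enumerate}
\item[(K1)] There is a natural map of $E_\infty$-spaces $\Perf(R)^{\simeq}\to\Oi K(R)$, written $P\mapsto[P]$, from the space of perfect modules under direct sum.
\item[(K2)] The suspension functor of $\Perf(R)$ induces $-1$ on $K(R)$.
\item[(K3)] The restriction of (K1) to $\coprod_rBGL_r(R)$ is a group completion. Hence $K_0(R)=\bZ$, and the maps $P\mapsto[P]-r$ give a homology equivalence, thus a stable equivalence, from $\colim_rBGL_r(R)$ to the base component $\Oi_0K(R)$.
\end{enumerate}
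See \cite[\S1.3, Proposition 1.6.2, Theorem 2.2.1]{W2} and \cite[Chapter VI]{EKMM}, with \cite{MS} for the group completion theorem and \cite[\S2]{KM} for a formulation in the present language.

For a connected pointed space $X$, let
\[
T(X)=\Si\bigvee_{j\ge0}X^{[j]},
\]
with multiplication given by concatenation of words. This is the free associative ring spectrum on $\Si X$. By James' theorem \cite{J}, $\Omega\Sigma X$ is the free associative monoid on the pointed space $X$. So ring maps $\Si_+\Omega\Sigma X\to R$ correspond to pointed maps $X\to(\Oi R,1)$. After subtracting $1$, these correspond to ring maps $T(X)\to R$. Thus $\Si_+\Omega\Sigma X\simeq T(X)$ naturally, and $A(\Sigma X)=K(\Si_+\Omega\Sigma X)\simeq K(T(X))$. Since $A(*)$ is a natural retract of this spectrum, we may identify $\overline A(\Sigma X)$ with
\[
F(X)=K(T(X))/K(\bS).
\]
We write $D(X)$ for the source of $\rho$ in Theorem A.

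\subsection{A convergence criterion}

All functors in this section are defined on connected pointed spaces. For a functor $H$ with values in spectra, put
\[
H(X;Y)=H(X\vee Y)/H(X).
\]
For $n\ge1$, the cross effect $cr_nH(X_1,\dots,X_n)$ is the total cofibre of the cube $S\mapsto H(\bigvee_{i\in S}X_i)$, $S\subset\{1,\dots,n\}$. The maps of this cube have compatible retractions. Hence $cr_nH(X_1,\dots,X_n)$ is a retract of $H(X_1\vee\dots\vee X_{n-1};X_n)$, which is in turn a retract of $H(X_1\vee\dots\vee X_n)$. For the same reason,
\begin{equation}\label{cross}
cr_nH(\dots,Y\vee Y')\simeq cr_nH(\dots,Y)\vee cr_nH(\dots,Y')\vee cr_{n+1}H(\dots,Y,Y').
\end{equation}

\begin{definition}
The \emph{cellular} functors form the smallest class of spectrum-valued functors which contains $X\mapsto\Si X^{[j]}$ for all $j\ge0$ and is closed under colimits.
\end{definition}

A cellular functor takes connective values, preserves realizations of simplicial objects, and has an $n$-connective $n$th cross effect for every $n$. Indeed, these properties hold for the smash powers and are preserved by colimits. Constant functors with connective value are cellular, and so are smash products of cellular functors.

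\begin{lemma}\label{cell}
The functors $D$ and $F$ are cellular.
\end{lemma}

\begin{proof}
This is clear for $D$. Call a space-valued functor $M$ cellular if $\Si_+M$ is. Such functors include the constants and are closed under colimits and finite products. They are therefore closed under the free $E_\infty$-space construction $\bP M=\coprod_n(M^n)_{h\Sigma_n}$.

The functor $W=\bigvee_{j\ge1}X^{[j]}$ is cellular. Since $W$ is connected, $QW$ is the free $E_\infty$-space on the pointed space $W$. This is the bar construction $|[p]\mapsto\bP W\times\bP(*)^p|$, so $QW$ is cellular. As spaces,
\[
GL_r(T(X))\simeq GL_r(\bS)\times(QW)^{r^2},
\]
naturally in $X$. Taking bar constructions, we see that $M=\coprod_rBGL_r(T(X))$ is cellular.

Now $M$ is the realization of its canonical resolution $[p]\mapsto\bP^{p+1}M$ by free $E_\infty$-spaces. Group completion, viewed as a functor to connective spectra, is left adjoint to $\Oi$. It therefore preserves realizations and takes $\bP^{p+1}M$ to $\Si_+\bP^pM$. By (K3), $K(T(X))$ is a colimit of the cellular functors $\Si_+\bP^pM$. So it is cellular, and so is $F$.
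\end{proof}

\begin{lemma}\label{vanish}
Let $C$ be a cellular functor with $C(*)\simeq0$. Suppose that for all connected $X$, $Y$ and all $d$ there is a $j\ge0$ with $\pi_{d+j}C(X;\Sigma^jY)=0$. Then $C\simeq0$.
\end{lemma}

\begin{proof}
Suppose not, and let $d$ be least such that the functor $\pi_dC$ is nonzero. We have $cr_1C=C$, while $\pi_dcr_nC=0$ for $n>d$. So there is a largest $n$ with $\pi_dcr_nC\ne0$. Choose $X_1,\dots,X_n$ at which this group is nonzero, and set
\[
L(Y)=cr_nC(X_1,\dots,X_{n-1},Y).
\]
Then $L(*)\simeq0$, and $L$ preserves realizations and takes $d$-connective values. By (\ref{cross}) and the choice of $n$, the functor $\pi_dL$ takes finite wedges to direct sums.

We claim that $L'(Y)=\Sigma^{-1}L(\Sigma Y)$ has these four properties too, and that $\pi_dL'\cong\pi_dL$. Write $\Sigma Y=|Y\wedge S^1_\bullet|$, where $S^1_\bullet$ is the simplicial circle. There is a spectral sequence
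\[
E^2_{p,t}=H_p\big(\pi_tL(Y\wedge S^1_\bullet)\big)\Longrightarrow\pi_{p+t}L(\Sigma Y),
\]
whose terms vanish if $p=0$ or $t<d$. Hence $L(\Sigma Y)$ is $(d+1)$-connective. Since $\pi_dL$ takes wedges to sums, we get natural isomorphisms
\[
\pi_{d+1}L(\Sigma Y)\cong E^2_{1,d}\cong\widetilde H_1(S^1;\pi_dL(Y))\cong\pi_dL(Y).
\]
The claim follows.

By iteration, $\pi_{d+j}L(\Sigma^jX_n)\neq0$ for every $j$. But $L(\Sigma^jX_n)$ is a retract of $C(X_1\vee\dots\vee X_{n-1};\Sigma^jX_n)$, which contradicts the hypothesis.
\end{proof}

\subsection{Determinants and the maps $\rho_q$}

A \emph{family} over a space $B$ is a functor $P:B\to\Perf(R)$. Families over $B$ form a stable $\infty$-category, so their homotopy category is additive. An automorphism $g$ of $P$ is a loop in $\Map(B,\Perf(R)^\simeq)$ based at $P$. By (K1) it gives a map $\Si_+(S^1\times B)\to K(R)$.

\begin{definition}
The \emph{determinant} of $g$ is the restriction
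\[
\det(g):\Si\Sigma(B_+)\longrightarrow K(R)
\]
of this map to the fibre of the projection $\Si_+(S^1\times B)\to\Si_+B$.
\end{definition}

The construction is natural in $B$, $R$ and $(P,g)$. In other words, we push the loop $g$ into $\Map(B,\Oi K(R))$ and translate it to the origin. The homotopy class of $\det(g)$ therefore depends only on the class of $g$ in the homotopy category of families. By (K1) and (K2),
\[
\det(gh)=\det(g)+\det(h),\qquad\det(g\oplus g')=\det(g)+\det(g'),\qquad\det(\Sigma g)=-\det(g).
\]
Here and below, equations between determinants are equations between homotopy classes.

\begin{lemma}\label{schur}
Let $a:P'\to P$, $b:P\to P'$ and $d:P\to P$ be maps of families, with $d-ab$ invertible. Then
\[
\det\begin{pmatrix}d&a\\b&1\end{pmatrix}=\det(d-ab).
\]
If $1-ab$ and $1-ba$ are invertible, then $\det(1-ab)=\det(1-ba)$.
\end{lemma}

\begin{proof}
In the homotopy category of families,
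\[
\begin{pmatrix}d&a\\b&1\end{pmatrix}=
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}d-ab&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
Add the identity of $P'$ as a third summand. The outer factors become the commutators of elementary matrices $[e_{13}(a),e_{32}(1)]$ and $[e_{23}(1),e_{31}(b)]$, so their determinants vanish. This proves the first statement. For the second, take $d=1$ and apply the first statement with the summands in either order.
\end{proof}

Now take $R=T(X)$, so that points of $X$ give points of $\Oi R$. For $x=(x_1,\dots,x_q)\in X^q$, let $c(x)$ be the $q\times q$ matrix with $x_i$ in position $(i,i+1)$, indices taken mod $q$, and zeros elsewhere. This defines a map
\[
c:X^q\longrightarrow\Oi M_q(R)=\prod_{(i,j)\in(\bZ/q)^2}\Oi R.
\]
It is natural in $X$, and it is equivariant when $\bZ/q$ acts on the target by translating both indices. That action is conjugation by the cyclic permutation of $R^q$. The matrix $1-c(x)$ is invertible, because $X^q$ is connected and $c$ vanishes at the basepoint. Thus $1-c$ is an automorphism of the family over $(X^q)_{h\bZ/q}$ given by the permutation module $R^q$.

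\begin{definition}
The map $\rho_q$ is the composite
\[
\Si\Sigma\big(E\bZ/q_+\wedge_{\bZ/q}X^{[q]}\big)\overset{s}{\longrightarrow}\Si\Sigma\big((X^q)_{h\bZ/q}\big)_+\xrightarrow{\det(1-c)}K(T(X))\longrightarrow F(X),
\]
where $s$ is obtained from (\ref{section}) by suspending and taking homotopy orbits.
\end{definition}

Each map in this composite is natural in $X$. Together the $\rho_q$ give a natural transformation $\rho:D\to F$.

\section{The first differential}

Throughout this section $X$ is connected and $Y$ is $2k$-connective, with $k\ge1$. Put
\[
R=T(X),\qquad\Lambda=T(X\vee Y),\qquad Z=\bigvee_{q\ge1}X^{[q-1]}\wedge Y.
\]
Then $F(X;Y)=K(\Lambda)/K(R)$. We regard $\Si Z=R\wedge Y$ as the summand of $\Lambda$ spanned by the words $x_1\cdots x_{q-1}y$. The pointed map $QZ\to GL_1(\Lambda)$, $z\mapsto1-z$, gives a map $\Sigma QZ\to BGL_1(\Lambda)\to\Oi_0K(\Lambda)$, and hence a map
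\[
\delta':\Si\Sigma QZ\longrightarrow F(X;Y).
\]
Let $\delta:\Si\Sigma Z\to F(X;Y)$ be its restriction along $Z\to QZ$. From now on we project all determinants over $\Lambda$ to $F(X;Y)$. By the definition of the determinant, every map $w:B\to QZ$ satisfies
\begin{equation}\label{rankone}
\det(1-w)=\delta'\circ\Si\Sigma w:\ \Si\Sigma(B_+)\longrightarrow F(X;Y).
\end{equation}

\subsection{Relative $K$-theory in the stable range}

\begin{theorem}\label{stable}
The map $\delta:\Si\Sigma Z\to F(X;Y)$ is an isomorphism on $\pi_i$ for $i\le3k$.
\end{theorem}

\begin{proof}
Both spectra are $1$-connective, so assume $1\le i\le3k$. Sorting words by the number of letters from $Y$ gives splittings of $R$-bimodules
\[
\Lambda=R\vee I,\qquad I=(R\wedge Y\wedge R)\vee I',
\]
where $I$ is $2k$-connective and $I'$ is $4k$-connective.

\medskip\noindent
\underline{Approximation by a suspension.} For $P\in BGL_r(R)$, let $P^\vee$ be the dual module and put $P_\Lambda=P\wedge_R\Lambda$. The endomorphism spectrum of $P_\Lambda$ is $P\wedge_R\Lambda\wedge_RP^\vee$. Since $I$ is $1$-connective, the map $f\mapsto1-f$ identifies the $2k$-connective space
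\[
\Gamma(P)=\Oi(P\wedge_RI\wedge_RP^\vee)
\]
with the fibre of $\Aut(P_\Lambda)\to\Aut(P)$. The projection $BGL_r(\Lambda)\to BGL_r(R)$ has the section $P\mapsto P_\Lambda$. Its fibre over $P$ is thus a pointed connected space $B\Gamma(P)$ with loop space $\Gamma(P)$. The map $\Sigma\Gamma(P)\to B\Gamma(P)$ is $(4k+1)$-connected and natural in $P$.

Take colimits over $P\in BGL_r(R)$ in pointed spaces; that is, form total spaces and collapse the sections. Writing $\Gamma_r=\colim_P\Gamma(P)$, we obtain a $(4k+1)$-connected map
\[
\sigma_r:\Sigma\Gamma_r\longrightarrow BGL_r(\Lambda)/BGL_r(R).
\]
The map $BGL_r(\Lambda)\to\Oi_0K(\Lambda)$ induces
\[
\epsilon_r:\Si\big(BGL_r(\Lambda)/BGL_r(R)\big)\longrightarrow F(X;Y).
\]

Suppose that $P$ is a family of free $R$-modules of rank $r$ over a space $B$, and $f$ is a section of $\Gamma(P)$. Then $f$ defines a map $B_+\to\Gamma_r$, and
\begin{equation}\label{taut}
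\det(1-f)=\epsilon_r\circ\Si\sigma_r\circ\Si\Sigma f.
\end{equation}
Indeed, the loop $1-f$ is a map of pairs $(S^1\times B,\,*\times B)\to(BGL_r(\Lambda),BGL_r(R))$. Both sides of (\ref{taut}) are obtained from it by mapping to $K$-theory and passing to quotients.

\medskip\noindent
\underline{Injectivity.} Discarding $I'$ and evaluating $P^\vee$ on $P$ gives a map
\[
\Si\Gamma(P)\to P\wedge_RI\wedge_RP^\vee\to P\wedge Y\wedge P^\vee\simeq P^\vee\wedge P\wedge Y\to R\wedge Y=\Si Z.
\]
It is natural in $P$ and has constant target, so it induces a map $\Si\Gamma_r\to\Si Z$. This is a left inverse to the stabilization of the map $Z\to\Gamma(R^r)\to\Gamma_r$ which places $z$ in the upper left corner of a zero matrix. Since $\sigma_r$ is $(4k+1)$-connected, it follows that
\begin{equation}\label{corner}
\Sigma Z\longrightarrow BGL_1(\Lambda)\longrightarrow BGL_r(\Lambda)
\end{equation}
is injective on the stable homotopy group $\pi_i^s$, for every $r\ge1$.

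Let $\eta\in\pi_i^s(\Sigma Z)$ lie in the kernel of $\delta$. By the Freudenthal theorem, $\eta$ is represented by a map $S^i\to\Sigma Z$. The class of this map in $K_i(\Lambda)$ comes from $K_i(R)$. It also vanishes under the retraction to $K_i(R)$, because $1-z$ reduces to $1$ over $R$. Hence $S^i\to\Oi_0K(\Lambda)$ is null. By (K3), the image of $\eta$ under (\ref{corner}) is zero for some $r$. So $\eta=0$.

\medskip\noindent
\underline{Surjectivity.} Let $\xi\in\pi_iF(X;Y)$. It lifts to $K_i(\Lambda)$, and the counit $\pi_i^s(\Oi_0K(\Lambda))\to K_i(\Lambda)$ is onto. By (K3), $\xi$ is in the image of $\epsilon_r$ for some $r$. It is then in the image of $\epsilon_r\circ\Si\sigma_r$. Fix this $r$.

For $P\in BGL_r(R)$, consider the $k$-connective spaces
\[
U(P)=\Oi\Sigma^{-k}(P\wedge Y),\qquad V(P)=\Oi\Sigma^kP^\vee.
\]
A point $u\in U(P)$ is a map $S^k\to P\wedge Y\subset P_\Lambda$, and a point $v\in V(P)$ is an $R$-linear map $P\to\Sigma^kR$. They extend to $\Lambda$-linear maps
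\[
u:\Sigma^k\Lambda\longrightarrow P_\Lambda,\qquad v:P_\Lambda\longrightarrow\Sigma^k\Lambda.
\]
Composition $(u,v)\mapsto uv$ defines a map $\mu:U(P)\wedge V(P)\to\Gamma(P)$, natural in $P$. Its adjoint is the smash product of two counits followed by the inclusion of a summand:
\[
\Si U(P)\wedge\Si V(P)\longrightarrow P\wedge Y\wedge P^\vee\longrightarrow P\wedge_RI\wedge_RP^\vee.
\]
The first arrow is $3k$-connected, since the two counits are $2k$-connected maps of $k$-connective spectra. The second is $(4k-1)$-connected, and $4k-1\ge3k$. The counit $\Si\Gamma(P)\to P\wedge_RI\wedge_RP^\vee$ is $4k$-connected. It follows that $\Si\mu$ is $3k$-connected.

Let $B$ be the space of triples $(P,u,v)$, that is, the unpointed colimit of $U(P)\times V(P)$ over $BGL_r(R)$. The map $uv:B_+\to\Gamma_r$ stabilizes to the composite
\[
\Si_+B\longrightarrow\colim_P\Si\big(U(P)\wedge V(P)\big)\longrightarrow\Si\Gamma_r.
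\]
The first arrow has a section by (\ref{section}), and the second is $3k$-connected. So the composite is onto on homotopy groups through degree $3k$. By (\ref{taut}), $\xi$ is in the image of
\[
\det(1-uv):\Si\Sigma(B_+)\longrightarrow F(X;Y).
\]

Over $B$, the maps $u$ and $v$ are maps of families between $P_\Lambda$ and the constant family $\Sigma^k\Lambda$. The composite $vu$ is determined by
\[
S^k\overset{u}{\longrightarrow}P\wedge Y\xrightarrow{v\wedge1}\Sigma^kR\wedge Y\subset\Sigma^k\Lambda.
\]
Thus $vu=\Sigma^kw$ for a map $w:B\to\Oi(R\wedge Y)=QZ$. Lemma \ref{schur} and (\ref{rankone}) now give
\[
\det(1-uv)=\det(1-vu)=(-1)^k\det(1-w)=(-1)^k\,\delta'\circ\Si\Sigma w.
\]
So $\xi$ is in the image of $\delta'$. As $Z\to QZ$ is $(4k-1)$-connected, $\xi$ is in the image of $\delta$.
\end{proof}

\subsection{Computing $\rho$ on the differential}

The inclusions $X^{[q-1]}\wedge Y\subset(X\vee Y)^{[q]}$ define a map $\iota:\Si\Sigma Z\to D(X;Y)$.

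\begin{proposition}\label{compute}
The map $\iota$ is an isomorphism on $\pi_i$ for $i\le4k$, and $\rho\circ\iota\simeq\delta$.
\end{proposition}

\begin{proof}
The space $(X\vee Y)^{[q]}$ splits equivariantly according to the number of factors $Y$. The part with no such factor is $X^{[q]}$. The part with exactly one is the induced space $\bZ/q_+\wedge X^{[q-1]}\wedge Y$. The rest is $4k$-connective. Hence $\iota$ is the inclusion of a wedge summand with $(4k+1)$-connective complement.

Fix $q$ and put $B=X^{q-1}\times Y$. By the naturality of (\ref{section}), the restriction of $\rho\circ\iota$ to the $q$th summand is
\[
\Si\Sigma(X^{[q-1]}\wedge Y)\overset{s}{\longrightarrow}\Si\Sigma(B_+)\xrightarrow{\det(1-c)}F(X;Y),
\]
where $c=c(x_1,\dots,x_{q-1},y)$ is now an endomorphism of the constant family $\Lambda^q$. Use Lemma \ref{schur} to eliminate the last row and column, and repeat. This gives
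\[
\det\big(1-c(x_1,\dots,x_{q-1},y)\big)=\det\big(1-c(x_1,\dots,x_{q-2},x_{q-1}y)\big)=\dots=\det(1-x_1\cdots x_{q-1}y).
\]
By (\ref{rankone}), the last term is the composite of $\delta$ with the map induced by the collapse $B_+\to X^{[q-1]}\wedge Y\subset Z$. Since $s$ is a section of this collapse, $\rho\circ\iota$ and $\delta$ are homotopic on each wedge summand.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $C$ be the cofibre of $\rho:D\to F$. Then $C(*)\simeq0$, and $C$ is cellular by Lemma \ref{cell}. By Theorem \ref{stable} and Proposition \ref{compute}, the map $\rho:D(X;Y)\to F(X;Y)$ is an isomorphism on $\pi_i$ for $i\le3k$ whenever $Y$ is $2k$-connective. So $\pi_iC(X;Y)=0$ in this range. In particular, for arbitrary connected $X$ and $Y$,
\[
\pi_{d+2k}\,C(X;\Sigma^{2k}Y)=0\qquad\text{for }k\ge\max(d,1).
\]
Lemma \ref{vanish} gives $C\simeq0$. Hence $\rho$ is an equivalence for every connected $X$.
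\end{proof}

The $q$th summand of $D(X)$ is $(q+1)$-connective, so the wedge in Theorem A is also a product. Applying $\Oi$ therefore gives the theorem in the form stated in \cite{O}, as a natural equivalence of infinite loop spaces $\prod_q\Oi\rho_q$.

\end{document}
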